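\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\ul}{\underline}

\title[Short proofs of extension theorems]{Short proofs of extension theorems for paraboloids and spheres over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B05, 11T23, 52C10}

\begin{document}

\begin{abstract}
We give short proofs of the finite field extension theorems of Koh, Pham, and Vinh. The first is the $L^2\to L^{(2d+4)/d}$ estimate for the paraboloid in $\F^d$, where $d=4k+3$ and $q\equiv 3\bmod 4$. We obtain it by testing one convolution inequality on one weight, with no use of additive energy, the Stein--Tomas theorem, or dyadic decomposition. The argument gives the constant $6$ in every such dimension, and it also covers $d=3$. The second is the $L^{4d/(3d-2)}\to L^4$ estimate for spheres of primitive radius in odd dimensions. Here one double count replaces both the association scheme and the incidence theorem.
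\end{abstract}

\maketitle

\section{Introduction}

\subsection{The extension problem}
Let $q$ be an odd prime power and let $\chi$ be a non-trivial additive character of $\F$. Give $\F^d$ the counting measure $dc$, and give a variety $V\subset\F^d$ the uniform probability measure $d\sigma$. The extension of a function $f\colon V\to\mathbb C$ is
\[(fd\sigma)^\vee(x)=\frac1{|V|}\sum_{\xi\in V}f(\xi)\chi(x\cdot\xi),\]
and $R_V^*(p\to r)$ is the norm of this operator from $L^p(V,d\sigma)$ to $L^r(\F^d,dc)$. Mockenhaupt and Tao \cite{MT} asked for which exponents this norm stays bounded as $q$ grows.

For a vector $v$ we put $\|v\|=v\cdot v$, and we write points of $\F^d$ as $x=(\ul x,x_d)$ with $\ul x\in\F^{d-1}$. Our varieties are the paraboloid and the spheres
\[P=\{\xi\in\F^d\colon \xi_d=\|\ul\xi\|\},\qquad S_j=\{\xi\in\F^d\colon\|\xi\|=j\}.\]
The notation $X\ll Y$ allows a constant that depends only on $d$ and the Lebesgue exponents, and $X\sim Y$ stands for $X\ll Y\ll X$. A set is identified with its indicator function. For functions on $\F^d$, the norms $\|f\|_r$ and the convolution $f*h$ are taken with counting measure. We set $\widehat f(\xi)=q^{-d}\sum_x f(x)\chi(-x\cdot\xi)$, so that $\widehat{fh}=\widehat f*\widehat h$ and $\|\widehat f\|_2^2=q^{-d}\|f\|_2^2$.

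\subsection{Paraboloids}
The Stein--Tomas method bounds $R_P^*(2\to r)$ for $r\ge(2d+2)/(d-1)$; see \cite{MT}. Iosevich, Koh, and Lewko \cite{IKL} lowered the exponent to $(2d+4)/d$ for even $d\ge8$. Koh, Pham, and Vinh \cite[Theorem 1.4]{KPV} reached the same exponent for $d=4k+3\ge7$ and $q\equiv3\bmod4$. We prove their theorem in the following form.

\begin{theorem}\label{thm:P}
Let $d=4k+3$ with $k\ge0$, and let $q\equiv3\bmod4$. Then
\[R_P^*\left(2\to\frac{2d+4}{d}\right)\le6.\]
\end{theorem}

The case $d=3$, where the exponent is $10/3$, is not contained in \cite{KPV}. The best earlier results known to us in that case are due to Lewko, who obtained $r>32/9$ in general and $r>10/3$ for prime $q$; see \cite[Section 1]{Le1} and \cite{Le2}.

The proof in \cite{KPV} first bounds the additive energy of subsets of $P$. The Mockenhaupt--Tao machine, which applies a pseudo-conformal change of variables to each horizontal slice, converts this into a restriction estimate for functions of constant size. That estimate is combined with the Stein--Tomas and Plancherel bounds, and the dyadic pieces of a general function are then summed over three ranges.

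We bypass these steps. We start from a convolution identity of Pham and Xue \cite[Section 3]{PX1}. They apply it to spheres in even dimensions, where it must be supplemented by bounds for Hecke operators, a sphere--cone estimate, and an orthogonal decomposition. For the paraboloid we make two observations.
\begin{enumerate}
\item If one factor of the convolution has no isotropic frequencies, then the identity can be estimated by the Cauchy--Schwarz inequality alone.
\item Let $F=(fd\sigma)^\vee$. If the resulting inequality is tested on a truncation of $|F|^{4/d}$, then $\sum|F|^{(2d+4)/d}$ is controlled by its own square root.
\end{enumerate}
To join the two, we have to delete the isotropic frequencies of a non-negative weight. This is harmless because of the sign in the Fourier transform of the zero sphere. The idea of exploiting that sign is due to Iosevich, Koh, Lee, Pham, and Shen \cite{IKLPS}, and it is also the arithmetic input of \cite{KPV}.

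\subsection{Spheres}
Let $g$ be a primitive element of $\F$, and suppose that $d=4k+1$, or that $d=4k-1$ and $q\equiv1\bmod4$, where $k\ge1$. Theorems 1.10 and 1.11 of \cite{KPV} assert that
\begin{equation}\label{eq:KPV}
R_{S_g}^*\left(\frac{4d}{3d-2}\to4\right)\ll1.
\end{equation}
Their proof uses the character table of an association scheme and a point--hyperplane incidence theorem. Koh and Pham \cite{KP} used cone restriction to treat square radii when $d\equiv q\equiv3\bmod4$. All of these cases are contained in the next statement.

\begin{theorem}\label{thm:S}
Let $d=2m+1\ge3$, and suppose that $(-1)^mj$ is a non-square in $\F$. Then
\[R_{S_j}^*(p\to4)\ll1\qquad\text{for every}\quad p>p_0:=\frac{4d+4}{3d+1}.\]
\end{theorem}

To recover \eqref{eq:KPV}, note that $g$ is a non-square, that $(-1)^m$ is a square in both cases, and that $4d/(3d-2)>p_0$.

Theorem \ref{thm:S} is known. Pham and Xue \cite{PX2} recently proved it together with the endpoint $p=p_0$, which we neither need nor reprove. Our geometric input is the same as theirs: an affine subspace of dimension $m$ contains few points of $S_j$. They feed this into a weighted incidence theorem, related to work of Milojevi\'c, Sudakov, and Tomon \cite{MST} and proved by projection and induction on the dimension. We replace that theorem with one count of linearly independent tuples, in the manner of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

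Section \ref{sec:bounds} contains the key inequality for each variety. Theorems \ref{thm:P} and \ref{thm:S} are deduced in Sections \ref{sec:P} and \ref{sec:S}. The two proofs are independent, and they quote only textbook facts from \cite{LN}. We do not discuss the distance results of \cite{KPV}.

\section{Convolution and energy bounds}\label{sec:bounds}

Both subsections use the identity
\begin{equation}\label{eq:id}
\|a+b-c\|=\|a\|+\|b\|-\|c\|+2(a-c)\cdot(b-c).
\end{equation}

\subsection{A convolution bound for paraboloids}

\begin{theorem}\label{thm:conv}
Let $d\ge2$ and $f,h\colon\F^d\to\mathbb C$. Suppose that $f$ is supported on $P$, and that $h(\xi)=0$ whenever $\|\ul\xi\|=0$. Then
\[\sum_{\xi\in P}|f*h(\xi)|^2\le\frac1q\|f*h\|_2^2+\sqrt2\,q^{\frac{d-2}2}\|f\|_2^2\|h\|_2^2.\]
\end{theorem}

We need the standard second moment computation for hyperplanes (compare \cite{MP,Vinh}).

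\begin{lemma}\label{lem:var}
For any complex weights $w(H)$ on the affine hyperplanes $H\subset\F^n$, we have
\[\sum_{y\in\F^n}\Big|\sum_Hw(H)\Big(H(y)-\frac1q\Big)\Big|^2\le q^{n-1}\sum_H|w(H)|^2.\]
\end{lemma}

\begin{proof}
The inner product of $H-1/q$ and $H'-1/q$ is $|H\cap H'|-q^{n-2}$, which vanishes unless $H$ and $H'$ belong to the same parallel class. Each parallel class $\mathcal C$ contributes $q^{n-1}\sum_{H\in\mathcal C}|w(H)|^2-q^{n-2}\big|\sum_{H\in\mathcal C}w(H)\big|^2$ to the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Normalize $\|f\|_2=\|h\|_2=1$. Put $u_c(a)=f(a)\overline{h(a-c)}$ for $a\in P$ and $c\in\F^d$, so that $\sum_{c,a}|u_c(a)|^2=1$. As in \cite{PX1}, we expand the square and substitute $\xi=a+b-c$ to get
\[D:=\sum_{\xi\in\F^d}\Big(P(\xi)-\frac1q\Big)|f*h(\xi)|^2
=\sum_{c\in\F^d}\sum_{a,b\in P}u_c(a)\overline{u_c(b)}\Big(P(a+b-c)-\frac1q\Big).\]
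By \eqref{eq:id}, for $a,b\in P$ we have $a+b-c\in P$ exactly when $\ul b$ lies in
\[H_{c,a}:=\big\{x\in\F^{d-1}\colon 2(\ul a-\ul c)\cdot(x-\ul c)=\|\ul c\|-c_d\big\}.\]
Only pairs with $\|\ul a-\ul c\|\ne0$ contribute, and for these $H_{c,a}$ is a hyperplane. Let $w_c(H)$ be the sum of $u_c(a)$ over all $a$ with $H_{c,a}=H$. The Cauchy--Schwarz inequality in $(c,b)$ and Lemma \ref{lem:var} give
\[D^2\le q^{d-2}\sum_{c\in\F^d}\sum_H|w_c(H)|^2.\]
It suffices to show that the terms with $c\notin P$, and those with $c\in P$, each sum to at most $1$.

\textbf{Case 1: $c\notin P$.} The right side of the equation of $H_{c,a}$ is non-zero, so distinct points $a$ give distinct hyperplanes. These terms therefore sum to at most $\sum_{c,a}|u_c(a)|^2=1$.

\textbf{Case 2: $c\in P$.} Now $H_{c,a}=\ul c+\ell^\perp$, where $\ell$ is the line spanned by $v=\ul a-\ul c$. Since $\|v\|\ne0$, we have $\F^{d-1}=\ell\oplus\ell^\perp$. Fix such a line $\ell$, write $\ul c=y+z$ with $y\in\ell$ and $z\in\ell^\perp$, and put $f_0(x)=f(x,\|x\|)$. Then $a-c=(v,\,2y\cdot v+\|v\|)$, and hence
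\begin{align*}
|w_c(\ul c+\ell^\perp)|^2
&=\Big|\sum_{v\in\ell\setminus\{0\}}f_0(z+y+v)\,\overline{h(v,\,2y\cdot v+\|v\|)}\Big|^2\\
&\le\Big(\sum_{x\in z+\ell}|f_0(x)|^2\Big)\Big(\sum_{v\in\ell\setminus\{0\}}|h(v,\,2y\cdot v+\|v\|)|^2\Big).
\end{align*}
The first factor depends only on $z$, and its sum over $z\in\ell^\perp$ is $1$. The second depends only on $y$. Since $y\mapsto2y\cdot v$ is a bijection from $\ell$ to $\F$, its sum over $y\in\ell$ is $\sum_{v\in\ell\setminus\{0\}}\sum_{t\in\F}|h(v,t)|^2$. Summing over $\ell$ gives $\|h\|_2^2=1$.
\end{proof}

\subsection{An energy bound for spheres}
In this subsection $d=2m+1\ge3$, the element $(-1)^mj$ is a non-square, and $K=2q^{m-1}$. Let $E(A)$ be the number of triples $(a,b,c)\in A^3$ with $a+b-c\in A$. The following bound is due, up to the constant, to Pham and Xue \cite{PX2}.

\begin{theorem}\label{thm:energy}
For every non-empty $A\subset S_j$, we have
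\[E(A)\le2|A|^3\left(\frac K{|A|}\right)^{\frac1{m+1}}.\]
\end{theorem}

The radius enters through a classical fact about quadratic forms, which is also used in \cite{PX2}.

\begin{lemma}\label{lem:flat}
An affine subspace of dimension at most $m$ contains at most $K$ points of $S_j$.
\end{lemma}

\begin{proof}
It is enough to consider $c+U$ with $\dim U=m$. A non-zero polynomial of degree at most two on $\F^m$ has at most $2q^{m-1}$ zeros \cite[Theorem 6.13]{LN}, so we need only rule out $c+U\subset S_j$. In that case $\|c\pm u\|=j$ for all $u\in U$. Thus $U$ is orthogonal to $c$ and to itself, and $c\notin U$. Form a basis of $\F^d$ from a basis of $U$, the vector $c$, and $m$ further vectors. Its Gram determinant has the form
\[\det\begin{pmatrix}0&0&B\\0&j&*\\B^T&*&*\end{pmatrix}=(-1)^mj\,(\det B)^2.\]
The Gram determinant of any basis is a non-zero square, so this contradicts the assumption on $j$.
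\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $N=|A|$. Since $E(A)\le N^3$, we may assume that $N\ge K$. By \eqref{eq:id}, every triple counted by $E(A)$ satisfies $(a-c)\cdot(b-c)=0$. Fix $c\in A$, put $X=A-c$, and for $y\in X$ let $\nu(y)=|X\cap y^\perp|$.

We count the tuples $(y,x_0,\ldots,x_m)\in X^{m+2}$ in which $x_0,\ldots,x_m$ are linearly independent and orthogonal to $y$. If $y$ is chosen first, then each $x_i$ has to avoid the span of its predecessors, which excludes at most $K$ points by Lemma \ref{lem:flat}. If the $x_i$ are chosen first, then $y$ lies in a subspace of dimension $d-(m+1)=m$, which leaves at most $K$ choices. Therefore
\[\sum_{y\in X}\max\{\nu(y)-K,\,0\}^{m+1}\le KN^{m+1}.\]
By H\"older's inequality and $K\le N$, the number of orthogonal pairs in $X^2$ is
\[\sum_{y\in X}\nu(y)\le KN+N^2(K/N)^{\frac1{m+1}}\le2N^2(K/N)^{\frac1{m+1}}.\]
Summing over $c\in A$ finishes the proof.
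\end{proof}

\section{The extension theorem for paraboloids (Theorem \ref{thm:P})}\label{sec:P}

Let $\|f\|_{L^2(P,d\sigma)}=1$ and $F=(fd\sigma)^\vee$. Plancherel's theorem in $\F^{d-1}$ gives
\begin{equation}\label{eq:slice}
\sum_{y\in\F^{d-1}}|F(y,t)|^2=1\qquad\text{for every }t\in\F.
\end{equation}
In particular, $|F|\le1$ and $\|F\|_2^2=q$. We first restate Theorem \ref{thm:conv} as a weighted inequality for $F$.

\begin{lemma}\label{lem:weight}
Let $G\colon\F^d\to\mathbb C$ satisfy $\widehat G(\xi)=0$ whenever $\|\ul\xi\|=0$. Then
\[\Big|\sum_{x}G(x)|F(x)|^2\Big|^2\le\|GF\|_2^2+\sqrt2\,q^{\frac{2-d}2}\|G\|_2^2.\]
\end{lemma}

\begin{proof}
Since $\widehat F$ is supported on $P$, we have $\sum G|F|^2=q^d\sum_{\xi\in P}(\widehat F*\widehat G)(\xi)\overline{\widehat F(\xi)}$. As $\|\widehat F\|_2^2=q^{1-d}$, the square of its modulus is at most $q^{d+1}\sum_{\xi\in P}|\widehat F*\widehat G(\xi)|^2$. Now apply Theorem \ref{thm:conv} to $\widehat F$ and $\widehat G$, and use Plancherel's theorem.
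\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Define $W=|F|^{4/d}$ at the points where $|F|^{4/d}>1/q$, and $W=0$ elsewhere. Put $I=\sum W|F|^2$. Since $\|F\|_2^2=q$, we have
\[\sum_x|F(x)|^{\frac{2d+4}d}\le I+1,\]
so our task is to bound $I$. On the support of $W$ we have $|F|^2=W^{d/2}\ge q^{(2-d)/2}W$. Together with \eqref{eq:slice}, this yields
\begin{equation}\label{eq:W}
\|W\|_2^2\le q^{\frac{d-2}2}I\qquad\text{and}\qquad\sum_{y\in\F^{d-1}}W(y,t)\le q^{\frac{d-2}2}\quad\text{for every }t\in\F.
\end{equation}

Define $G$ by $\widehat G(\xi)=\widehat W(\xi)$ if $\|\ul\xi\|\ne0$, and $\widehat G(\xi)=0$ otherwise. Then $\|G\|_2\le\|W\|_2$. Writing $Z=\{v\in\F^{d-1}\colon\|v\|=0\}$, we have
\[G(x)=W(x)-\sum_{y\in\F^{d-1}}\kappa(\ul x-y)W(y,x_d),\qquad\text{where}\quad\kappa(y)=q^{1-d}\sum_{v\in Z}\chi(v\cdot y).\]
For $s\ne0$ and $q\equiv3\bmod4$, the square of the Gauss sum $\sum_{u\in\F}\chi(su^2)$ is $-q$ \cite[Theorems 5.15 and 5.33]{LN}. Since $(d-1)/2$ is odd, its $(d-1)$-st power is $-q^{(d-1)/2}$. Let $\delta_0$ be the indicator function of the origin. Completing the square, we find
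\begin{align*}
\kappa(y)=q^{-d}\sum_{s\in\F}\sum_{v\in\F^{d-1}}\chi(s\|v\|+v\cdot y)
&=\frac{\delta_0(y)}q-q^{-\frac{d+1}2}\sum_{s\ne0}\chi\Big(-\frac{\|y\|}{4s}\Big)\\
&=\frac{\delta_0(y)}q-q^{-\frac{d-1}2}\Big(Z(y)-\frac1q\Big).
\end{align*}
Because $W\ge0$ and $-1/q\le Z-1/q\le1$, the second bound in \eqref{eq:W} now shows that
\begin{equation}\label{eq:G}
-q^{-1}\le G-\Big(1-\frac1q\Big)W\le q^{-1/2}\qquad\text{at every point of }\F^d.
\end{equation}

Recall that $\|F\|_2^2=q$ and $0\le W\le1$. Thus \eqref{eq:G} gives
\[\sum G|F|^2\ge\frac23I-1\qquad\text{and}\qquad\|GF\|_2\le\|WF\|_2+1\le\sqrt I+1.\]
The first bound in \eqref{eq:W} gives $q^{(2-d)/2}\|G\|_2^2\le I$. Inserting these three estimates into Lemma \ref{lem:weight}, we obtain
\[\frac23I-1\le\sqrt I+1+2^{1/4}\sqrt I\le3\sqrt I+1.\]
This forces $I<27$, and therefore $\|F\|_{(2d+4)/d}\le\sqrt{28}<6$.
\end{proof}

\begin{remark}
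The assumptions on $d$ and $q$ were used only to prove \eqref{eq:G}. Suppose instead that $d\ge2$ is even and $q$ is any odd prime power. The sum over $s\ne0$ in the formula for $\kappa$ then carries the quadratic character of $s$, so it has modulus at most $\sqrt q$. Hence $|\kappa-\delta_0/q|\le q^{-d/2}$, and \eqref{eq:G} again follows from \eqref{eq:W}. Thus $R_P^*(2\to(2d+4)/d)\le6$ in all even dimensions. This includes the sharp estimates of \cite{IKL} for $d\ge8$, of \cite{Le1} for $d=6$, and of \cite{RS} for $d=4$ and prime $q$.
\end{remark}

\section{The extension theorem for spheres (Theorem \ref{thm:S})}\label{sec:S}

\begin{proof}[Proof of Theorem \ref{thm:S}]
We have $|S_j|=q^{2m}-q^m\sim q^{d-1}$ by \cite[Theorem 6.27]{LN}, so $(K/|S_j|)^{1/(m+1)}\sim1/q$. For $A\subset S_j$, write $\sigma(A)=|A|/|S_j|$. Orthogonality of characters and Theorem \ref{thm:energy} give
\[\|(Ad\sigma)^\vee\|_4^4=\frac{q^d}{|S_j|^4}E(A)\ll\sigma(A)^{3-\frac1{m+1}}=\sigma(A)^{\frac4{p_0}}.\]
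We may take $p$ finite. After splitting a function into four non-negative parts, it is enough to treat $f\ge0$ with $\|f\|_{L^p(S_j,d\sigma)}=1$. The sets $A_\lambda=\{f>\lambda\}$ satisfy $\sigma(A_\lambda)\le\min\{1,\lambda^{-p}\}$, and $f=\int_0^\infty A_\lambda\,d\lambda$. Since $p>p_0$, the triangle inequality yields
\[\|(fd\sigma)^\vee\|_4\le\int_0^\infty\|(A_\lambda d\sigma)^\vee\|_4\,d\lambda\ll\int_0^\infty\min\{1,\lambda^{-p/p_0}\}\,d\lambda\ll1.\qedhere\]
\end{proof}

\end{document}
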